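\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mc}{\mathcal}
\newcommand{\Hms}{\dot{H}^{-s}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\swapnumbers
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\numberwithin{equation}{section}

\title{Concentration of collision models around their mean field limit, uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Kac's $N$-particle model for the spatially homogeneous Boltzmann equation, with cutoff kernels ranging from Maxwellian molecules to hard spheres. For independent initial velocities with a Gaussian moment, we prove that every observable of at most quadratic growth obeys Bernstein's inequality around its Boltzmann value, with constants depending neither on $N$ nor on time. Consequently the distance from the empirical measure to its limit in a homogeneous negative Sobolev space exceeds $xN^{-1/2}$ with probability at most $2e^{-cx^2}$, for all $x$, all $N$ and all times. The Gaussian moment cannot be dispensed with. With polynomial moments only, we still obtain the rate $N^{-1/2}$ uniformly in time, and the optimal rate $N^{-1/d}$ in Wasserstein distance for $d\geq3$. The proof rests on a joint Gaussian bound for any number of particles and on a contractivity property of the Boltzmann flow modulo its equilibria.
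\end{abstract}

\section*{Introduction}

Kac~\cite{Kac} proposed to derive the spatially homogeneous Boltzmann equation from a system of $N$ particles colliding at random. The empirical measure $\mu^N_t$ of that system does converge to the solution $\mu_t$ of the equation~\cite{Sznitman}. A finer question is whether it approximates $\mu_t$ as well as $N$ \emph{independent} samples of $\mu_t$ would, and whether this remains so after each particle has collided arbitrarily many times.

Peyre~\cite{Peyre} gave a first answer. He measured $\mu^N_t-\mu_t$ in a space $\Hms$ and proved a Gaussian bound at the scale $N^{-1/2}$. His theorem has three limitations, which he points out: it concerns Maxwellian models only, its variance grows exponentially with time, and the Gaussian behaviour stops short of the large deviations scale. Later work has produced estimates that are uniform in time, also for hard spheres, but with losses in the rate and without Gaussian tails (see \S\,\ref{older}).

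Our goal is to remove the three limitations together. For a class of models containing hard spheres and the model of Peyre's final theorem, we prove
\[
\sup_{N\geq2}\ \sup_{t\geq0}\ \EE\exp\big(cN\|\mu^N_t-\mu_t\|_{\Hms}^2\big)\leq2
\]
as soon as $\mu_0$ has a Gaussian moment. No density is required of $\mu_0$. The ingredients are established separately in \S\S\,\ref{fast}--\ref{initial}. They are assembled in \S\,\ref{synth}, where the main result is Theorem~\ref{main}.

We use the following notation.
\begin{itemize}
\item $\jp v=(1+|v|^2)^{1/2}$, and $\mathrm{d}\sigma$ is the uniform probability on $\mathbb S^{d-1}$.
\item For a signed measure $h$ on $\RR^d$, $h(\varphi)=\int\varphi\dd h$ and $\|h\|_p=\int\jp v^p\dd|h|$. The measures for which all these norms are finite form the space $\mc M$. Continuity and differentiability in $\mc M$ are meant for every norm.
\item $I(h)=\int(1,v,|v|^2)\dd h\in\RR^{d+2}$, so that $|I(h)|\leq\|h\|_2$.
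\item For $r\in(0,1)$ and $s=d/2+r$, $\|h\|_{\Hms}^2=(2\pi)^{-d}\int|h(e^{-i\xi\cdot v})|^2|\xi|^{-2s}\dd\xi$. This is finite if $h\in\mc M$ has mass zero.
\item $W_1(\mu,\nu)$ is the supremum of $(\mu-\nu)(f)$ over $1$-Lipschitz functions $f$.
\item $C,c,\lambda$ are positive constants which may change from line to line. They may depend on the model, on $\mu_0$ and on their subscripts, but never on $N$, on time or on the test function.
\end{itemize}

\section{The model}

\subsection{The particle system}

A collision with parameter $\sigma\in\mathbb S^{d-1}$ turns velocities $v,w$ into
\[
v'=\tfrac12(v+w+|v-w|\sigma),\qquad w'=\tfrac12(v+w-|v-w|\sigma).
\]
The collision rate is $B=|v-w|^g\,b\big(\sigma\cdot\frac{v-w}{|v-w|}\big)$, where $b$ is positive and continuous on $[-1,1]$ and $\int b\dd\sigma=1$. Throughout the paper,
\begin{equation}\label{range}
d\geq3\text{ and }0\leq g\leq1,\qquad\text{or}\qquad d=2\text{ and }g=0.
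\end{equation}
Hard spheres correspond to $d=3$, $g=1$, $b=1$, and the model of \cite[Theorem~6.1]{Peyre} to $g=0$, $b=1$. The configuration $V_t=(v_1(t),\dots,v_N(t))$, $N\geq2$, is the Markov process with generator
\[
\mc Lf(V)=\frac1{2N}\sum_{i\neq j}\int\big(f(\dots,v_i',\dots,v_j',\dots)-f(V)\big)B(v_i,v_j,\sigma)\dd\sigma,
\]
and $\mu^N_t=N^{-1}\sum_i\delta_{v_i(t)}$. The $v_i(0)$ are independent with law $\mu_0$. We always assume the first of the following conditions, and we say so when we use the second:
\begin{gather}
\|\mu_0\|_p<\infty\quad\text{for every }p;\tag{P}\\
\textstyle\int e^{a|v|^2}\dd\mu_0<\infty\quad\text{for some }a>0.\tag{G}
\end{gather}
Nothing moves if $\mu_0$ is a Dirac mass. Otherwise a translation, a dilation and a linear change of time reduce us to $I(\mu_0)=I_0:=(1,0,1)$, which we assume.

The quantity $e_N=N^{-1}\sum|v_i|^2$ is conserved. Put $\Omega_0=\{e_N\leq2\}$. Rosenthal's inequality gives $\PP(\Omega_0^c)\leq C_qN^{-q}$ for all $q$. Under (G), Chernoff's bound gives
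\begin{equation}\label{energy}
\PP(e_N\geq y)\leq e^{-cNy}\qquad(y\geq2).
\end{equation}
On $\Omega_0$ the total jump rate is at most $\frac N2(2e_N)^{g/2}\leq N$. So, for a set $\Gamma$ of configurations,
\begin{equation}\label{count}
\PP\big(\Omega_0,\ \text{a jump starts from $\Gamma$ during }[t,t+\tau]\big)\leq N\tau\sup_{u\geq0}\PP(\Omega_0,V_u\in\Gamma).
\end{equation}

We shall use Freedman's inequality in discrete and continuous time \cite{Freedman,vdG}. If a martingale $Y$ starts from $0$, has jumps at most $\ell$ in absolute value, and has predictable quadratic variation (its \emph{bracket}) at most $\varsigma^2$, then
\begin{equation}\label{freedman}
\PP(\sup|Y|\geq x)\leq2\exp\Big(-\frac{x^2}{2(\varsigma^2+\ell x)}\Big).
\end{equation}

\subsection{The limit equation}

The Boltzmann equation is $\partial_t\nu_t=Q(\nu_t,\nu_t)$, with the symmetric bilinear map
\[
Q(\alpha,\beta)=\frac12\iiint(\delta_{v'}+\delta_{w'}-\delta_v-\delta_w)B\dd\sigma\dd\alpha(v)\dd\beta(w).
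\]
One has $I(Q(\alpha,\beta))=0$ and, since $|v-w|\leq\jp v\jp w$,
\begin{equation}\label{Qbound}
\|Q(\alpha,\beta)\|_p\leq C_p\|\alpha\|_{p+g}\|\beta\|_{p+g}.
\end{equation}
For positive $\nu\in\mc M$ there is a unique positive solution $S_t\nu$ starting from $\nu$ and conserving $I$, and its moments are locally bounded in time; see \cite{LM1} for $g>0$ and \cite{Villani} for $g=0$. By \eqref{Qbound} it is a $\mc C^1$ path in $\mc M$. We put
\[
\mu_t=S_t\mu_0,\qquad\eta^N_t=\mu^N_t-\mu_t.
\]

If $|I(\nu)-I_0|\leq1/4$, let $M_\nu$ be the Maxwellian (isotropic Gaussian) measure with $I(M_\nu)=I(\nu)$, and let $M=M_{\mu_0}$. The measure $M_\nu\in\mc M$ is a smooth function of $I(\nu)$. Its derivative in a direction $h$ is written $P_\nu h$; it is linear in $I(h)$. Differentiating $I(M_\nu)=I(\nu)$ and $Q(M_\nu,M_\nu)=0$ gives
\begin{equation}\label{proj}
I(P_\nu h)=I(h),\qquad Q(M_\nu,P_\nu h)=0.
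\end{equation}

\subsection{Moments, convergence to equilibrium}

Write $E=|v|^2+|w|^2$. The energies $|v'|^2,|w'|^2$ are of the form $\frac E2(1\pm\theta\,\sigma\cdot e)$, where $|e|=1$ and $\theta=|v-w||v+w|/E\leq1$. Hence, for every convex $\Phi\geq0$,
\begin{equation}\label{convex}
\int\big(\Phi(|v'|^2)+\Phi(|w'|^2)\big)b\dd\sigma\leq2\|b\|_\infty\int\Phi\big(E\tfrac{1+\sigma_1}2\big)\dd\sigma.
\end{equation}
For $\Phi(x)=(1+x)^{p/2}$ with $p$ even, the right side is a polynomial in $E$ whose leading coefficient tends to $0$ as $p\to\infty$. So we can fix an even $k\geq6$ such that Povzner's inequality holds in the following form for all even $p\geq k-2$:
\begin{multline}\label{povzner}
\int(\jp{v'}^p+\jp{w'}^p)b\dd\sigma\\
\leq\tfrac12(\jp v^p+\jp w^p)+C_p\big(\jp v^{p-2}\jp w^2+\jp v^2\jp w^{p-2}\big).
\end{multline}
We also fix $m=2k+2$.

Call $\beta\in\mc M$ \emph{admissible} if it is positive, has mass at least $1/2$, and $\|\beta\|_2\leq3$. Then $\beta(|w|\leq4)\geq1/4$, so the collision frequency $\omega_\beta(v)=\int|v-w|^g\dd\beta(w)$ satisfies
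\begin{equation}\label{freq}
\omega_\beta(v)\jp v^p\geq c\jp v^{p+g}-C_p.
\end{equation}
After multiplication by $|v-w|^g$, the last term of \eqref{povzner} is at most $C_p(\jp v^{p-1}\jp w^2+\jp v^2\jp w^{p-1})$. For admissible $\beta$ and even $p\geq k-2$, it follows that
\begin{equation}\label{moment}
Q(\beta,\beta)(\jp\cdot^p)\leq-\tfrac12\beta(\omega_\beta\jp\cdot^p)+C_p\|\beta\|_{p-1}\leq C_p-c\|\beta\|_p.
\end{equation}

For $A\geq1$ and $0<\delta\leq1/4$, define the convex set of admissible measures
\[
\mc K(A,\delta)=\{\nu\in\mc M:\ \nu\geq0,\ \|\nu\|_m\leq2A,\ |I(\nu)-I_0|\leq\delta\}.
\]

\begin{Lem}\label{relax}
Uniformly over $\nu\in\mc K(A,1/4)$, the norm $\|S_t\nu\|_m$ is bounded for $t\geq0$, and $\|S_t\nu-M_\nu\|_{k+1}\to0$ as $t\to\infty$.
\end{Lem}

\begin{proof}
The bound comes from \eqref{moment}. By interpolation it is then enough to prove convergence in $\|\cdot\|_0$, and by scaling we may suppose $I(\nu)=I_0$. Write $\nu_t=S_t\nu$.

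For $g>0$ we use the main theorem of Lu and Mouhot~\cite{LM2}: if $d\geq3$, $0<g\leq\min(2,d-2)$ and $b$ is bounded above and away from zero, then every conservative measure solution with $I(\nu)=I_0$ satisfies $\|\nu_t-M\|_2\leq Ce^{-\lambda t}$, with $C,\lambda$ depending only on $d,g,b$.

Let now $g=0$. We first prove weak convergence by the Fourier method of~\cite{GTW}. The covariance matrix of $\nu_t$ solves $\Sigma'=-\gamma(\Sigma-\mathrm{Id}/d)$, with $\gamma=\frac d{2(d-1)}\int(1-\sigma_1^2)b(\sigma_1)\dd\sigma>0$. So $D_t(\xi)=|(\nu_t-M)(e^{-i\xi\cdot v})|$ is at most $Ce^{-\gamma t}|\xi|^2+C|\xi|^3$. With $\xi^\pm=(\xi\pm|\xi|\sigma)/2$, Bobylev's identity~\cite{Villani} gives, for $t\geq t'$,
\[
D_t(\xi)\leq e^{t'-t}D_{t'}(\xi)+\int_{t'}^te^{u-t}\int\big(D_u(\xi^+)+D_u(\xi^-)\big)b\big(\sigma\cdot\tfrac\xi{|\xi|}\big)\dd\sigma\dd u.
\]
As $|\xi^+|^2+|\xi^-|^2=|\xi|^2$, the corresponding equality is solved by $|\xi|^2$ and by $e^{-ct}|\xi|^3$ for some $c>0$. Comparison from time $t'=t/2$ yields $D_t(\xi)\leq Ce^{-\lambda t}(|\xi|^2+|\xi|^3)$. Thus $\nu_t\to M$ weakly, uniformly in $\nu$.

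To pass to total variation we iterate the gain term, as in~\cite{LM2}. Let $Q^+(\alpha,\beta)=\iiint\delta_{v'}\,b\dd\sigma\dd\alpha(v)\dd\beta(w)$ and $\Theta(z,v,w)=Q^+(\delta_z,Q^+(\delta_v,\delta_w))$. Applying Duhamel's formula twice, we see that $\nu_t$ is the sum of a positive measure of mass $(1+t)e^{-t}$ and of
\begin{equation}\label{twice}
\int_0^t\!\!\int_0^{t'}e^{u-t}\Big(\int\Theta\dd(\nu_{t'}\otimes\nu_u\otimes\nu_u)\Big)\dd u\dd t'.
\end{equation}
Let $O$ be the open set where $v\neq w$ and $z$ is not on the sphere with diameter $[v,w]$. It has full Lebesgue measure. On $O$, the measure $\Theta$ is the image of a continuous density by the smooth map
\[
(\sigma,\sigma')\mapsto\tfrac12\big(z+v'(\sigma)+|z-v'(\sigma)|\sigma'\big).
\]
This map is a submersion unless $\sigma'+(v'-z)/|v'-z|$ is a multiple of $\sigma$, which is a closed null set. Cut off a small neighbourhood of that set and put the map locally in normal form, with $(z,v,w)$ as parameters. This shows that $\Theta$ is continuous from $O$ to $L^1(\RR^d)$.

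On compact subsets of $O$, a partition of unity now approximates $\Theta$ uniformly by finite combinations of fixed densities with continuous coefficients. Hence weak convergence of $\nu_{t'}$ and $\nu_u$ implies that the inner integral in \eqref{twice} tends in total variation to $\int\Theta\dd M^{\otimes3}=M$ as $u\to\infty$, uniformly in $t'\geq u$ and in $\nu$. The weight of $\{u\leq t/2\}$ in \eqref{twice} tends to $0$, and the lemma follows.
\end{proof}

\section{Fast particles}\label{fast}

The stability estimates for the Boltzmann flow involve moments of high order. A single particle can make such a moment of $\mu^N_t$ large, and this is far too likely for a Gaussian bound. We shall therefore apply the flow to the slow particles only. This section shows that the others carry very little energy.

\subsection{Joint Gaussian moments}

\begin{Lem}\label{pointwise}
Let $W(v)=e^{|v|^2}$. There is $C_1\geq1$ such that for all $v,w$,
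\begin{multline*}
\int\big(W(v')+W(w')-W(v)-W(w)\big)B\dd\sigma\\
\leq C_1(W(v)-1)(W(w)-1)-\tfrac12\big(W(v)+W(w)-2\big)+C_1(|v|^2+|w|^2).
\end{multline*}
\end{Lem}

\begin{proof}
Since $d\geq2$, \eqref{convex} gives
\[
\int(W(v')+W(w'))b\dd\sigma\leq C_0W(v)W(w)(1+E)^{-1/2}.
\]
Put $\rho=\max(2,2eC_0)$ and suppose $|v|\geq|w|$.

If $|v|\leq\rho$, both the left side of the claim and $W(v)+W(w)-2$ are at most $CE$.

If $|v|>\rho$ and $|w|\leq1$, the last display is at most $W(v)/2$, and $|v-w|^g\geq1$. So the left side is at most $-\frac12(W(v)+W(w))$.

If $|v|>\rho$ and $|w|>1$, use $|v-w|^g\leq\sqrt{2(1+E)}$. Both the left side and $W(v)+W(w)$ are then at most $CW(v)W(w)\leq C'(W(v)-1)(W(w)-1)$.
\end{proof}

\begin{Thm}\label{joint}
Under \textup{(G)} there is $a>0$ such that for all $N$, all $j\leq N$ and all $t\geq0$,
\[
u_j(t):=\EE\Big[\1_{\Omega_0}\exp\Big(a\sum_{i\leq j}|v_i(t)|^2\Big)\Big]\leq2^j.
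\]
\end{Thm}

\begin{proof}
Put $\rho=1+1/(2C_1)\leq2$. Take $a\leq1/(32C_1^2)$ so small that $e^{4a}\leq\rho$ and $\mu_0(e^{a|v|^2})\leq\rho$. We show that $u_j\leq\rho^j$. This holds at $t=0$. It also holds at all times for $j=0$, and for $j>N/2$ because then $u_j\leq e^{2aN}\leq e^{4aj}$.

Let $1\leq j\leq N/2$, $W_a(v)=e^{a|v|^2}$ and $Y=\1_{\Omega_0}\prod_{i<j}W_a(v_i)$. A collision between two of the first $j$ particles does not change $\prod_{i\leq j}W_a(v_i)$. By exchangeability,
\[
u_j'=\frac{j(N-j)}{2N}\,\EE\Big[Y\!\int\!\big(W_a(v_j')+W_a(v_{j+1}')-W_a(v_j)-W_a(v_{j+1})\big)B\dd\sigma\Big],
\]
where the collision is between particles $j$ and $j+1$. Exchangeability of particles $j,\dots,N$ also gives
\[
\EE[Y|v_j|^2]=\EE[Y|v_{j+1}|^2]\leq\frac{2N}{N-j+1}\,u_{j-1}\leq4u_{j-1}.
\]
Apply Lemma~\ref{pointwise} to $\sqrt a\,v_j$ and $\sqrt a\,v_{j+1}$. We get
\[
u_j'\leq\frac{j(N-j)}{2Na^{g/2}}\Big[C_1(u_{j+1}-2u_j+u_{j-1})-(u_j-u_{j-1})+8C_1a\,u_{j-1}\Big].
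\]
This finite linear system has nonnegative off-diagonal coefficients, so it obeys the comparison principle. For the sequence $\rho^j$ the expression in square brackets equals $\rho^{j-1}(8C_1a-1/(4C_1))\leq0$. Hence $\rho^j$ is a supersolution.
\end{proof}

\subsection{Tame configurations}

From here on $\epsilon$ is the size of the deviation under study, and
\begin{equation}\label{param}
N^{-1/2}\leq\epsilon\leq\epsilon_0,\qquad R=\epsilon^{-1/(4m)},\qquad\tau=(\ln\epsilon)^2.
\end{equation}
The constant $\epsilon_0>0$ will be decreased finitely many times. For a measure $\mu$ we write $\check\mu=\1_{|v|\leq R}\,\mu$.

\begin{Def}
Given $A\geq\|\mu_0\|_m$, a configuration with empirical measure $\mu$ is \emph{tame} if
\[
\|\check\mu\|_m\leq A\qquad\text{and}\qquad\|\1_{|v|>R/2}\,\mu\|_2\leq\epsilon^{4/3}.
\]
We put
\[
\pi_N(\epsilon)=\PP(\Omega_0^c)+\sup_{t_0\geq0}\PP\big(\Omega_0,\ V_t\text{ is not tame for some }t\in[t_0,t_0+\tau]\big).
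\]
\end{Def}

\begin{Pro}\label{tame}
One can choose $A$ and $\epsilon_0$ so that, in the range \eqref{param}:
\begin{enumerate}
\item under \textup{(G)}, $\pi_N(\epsilon)\leq Ce^{-N\epsilon^2}$;
\item under \textup{(P)}, $\pi_N(\epsilon)\leq C_qN^{-q}$ for every $q$, provided $\epsilon\leq N^{-1/4}$.
\end{enumerate}
\end{Pro}

\begin{proof}
1. Let $E_j$ be the sum of the $j$ largest $|v_i|^2$. Put $\ell_j=\ln(2eN/j)$ and $n=\lceil N\epsilon^{3/2}\rceil$, so that $N^{1/4}\leq n\leq2N\epsilon^{3/2}$. By Theorem~\ref{joint}, at any fixed time,
\[
\PP(\Omega_0,\ \exists j\geq n:\ E_j>2j\ell_j/a)\leq\sum_{j\geq n}\binom Nj2^je^{-2j\ell_j}\leq\sum_{j\geq n}e^{-j}\leq2e^{-n}.
\]
A collision leaves $E_N$ unchanged, and for $j<N$ the new $E_j$ is at most the old $E_{j+1}\leq2E_j$. By \eqref{count}, on $\Omega_0$ the bounds
\begin{equation}\label{ranks}
E_j\leq4j\ell_j/a\qquad(n\leq j\leq N)
\end{equation}
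therefore hold throughout $[t_0,t_0+\tau]$, except with probability at most
\[
2(1+N\ln^2N)e^{-n}\leq Ce^{-n/2}\leq Ce^{-N\epsilon^2}.
\]

It remains to see that \eqref{ranks} implies tameness. For $j\geq n$ the $j$-th fastest particle has $|v|^2\leq4\ell_j/a\leq C|\ln\epsilon|\leq R^2/4$. Hence
\[
\|\1_{|v|>R/2}\,\mu\|_2\leq(n+E_n)/N\leq C\epsilon^{3/2}|\ln\epsilon|\leq\epsilon^{4/3}.
\]
Moreover $\|\check\mu\|_m\leq\frac nN\jp R^m+\frac1N\sum_{j\leq N}(1+4\ell_j/a)^{m/2}\leq C$. Finally $\PP(\Omega_0^c)$ is covered by \eqref{energy}.

2. We may suppose $N$ large. The drift of $\mu^N_t$ is $Q(\mu^N_t,\mu^N_t)$, and $\mu^N_t$ is admissible on $\Omega_0$. So \eqref{moment} gives $\sup_t\EE[\1_{\Omega_0}\|\mu^N_t\|_p]\leq C_p$ for all $p$. Call an event negligible if its probability is at most $C_qN^{-q}$ for all $q$, and work on $\Omega_0$.

Put $R_0=\frac12N^{1/(16m)}\leq R/2$ and $t_1=(t_0-\ln^2N)_+$. At a fixed time the event $\{\max|v_i|>R_0/2\}$ is negligible. A collision at most doubles the largest speed. By \eqref{count}, outside a negligible event all speeds stay below $R_0$ on $[t_1,t_0+\tau]$. This gives the second tameness condition.

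For the first one, $X_t=\|\mu^N_t\|_m$ satisfies $\mathrm dX_t\leq(C-cX_t)\dd t+\mathrm dY_t$, with $Y$ a martingale and $Y_{t_1}=0$. Stop $Y$ when a speed exceeds $R_0$. Its jumps are then at most $CN^{-15/16}$, and its bracket at $t_0+\tau$ is at most $CN^{-7/8}\ln^2N$. By \eqref{freedman}, $\sup|Y|\leq1$ outside a negligible event. In that case $X_t\leq e^{-c(t-t_1)}X_{t_1}+C$. If $t_1>0$, the first term is at most $e^{-c\ln^2N}\jp{R_0}^m\leq C$ for $t\geq t_0$. If $t_1=0$, the event $\{X_0>\|\mu_0\|_m+1\}$ is negligible by Rosenthal's inequality.
\end{proof}

The constant $A$ is now fixed.

\section{Dynamic control}

\subsection{What is needed from the flow}

Two different Maxwellians never approach each other, so $S_t$ cannot be strictly contracting. This is the obstacle noted in \cite[\S\,4.1]{Peyre}. We avoid it by subtracting the equilibrium. Fix a measurable $\varphi$ with $|\varphi|\leq\jp\cdot^2$ and put
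\[
F_u(\nu)=(S_u\nu-M_\nu)(\varphi).
\]
The next result is proved in \S\,\ref{contr}.

\begin{Thm}\label{flow}
There are $\delta,\lambda,C>0$, independent of $\varphi$, and measurable functions $\psi_{u,\nu}$ with $|\psi_{u,\nu}|\leq C\jp\cdot^k$, such that for all $u\geq0$ and all $\nu,\nu'\in\mc K:=\mc K(A,\delta)$,
\begin{align}
|F_u(\nu)|&\leq Ce^{-\lambda u},\label{F1}\\
|F_u(\nu')-F_u(\nu)|&\leq Ce^{-\lambda u}\|\nu'-\nu\|_k,\label{F2}\\
|F_u(\nu')-F_u(\nu)-(\nu'-\nu)(\psi_{u,\nu})|&\leq C\|\nu'-\nu\|_k^2,\label{F3}\\
\partial_uF_u(\nu)&=Q(\nu,\nu)(\psi_{u,\nu}).\label{F4}
\end{align}
\end{Thm}

It matters that $\nu$ and $\nu'$ may have different mass, momentum and energy, because the truncated measure $\check\mu^N_t$ conserves none of these.

\subsection{Application to the particle system}

\begin{Thm}\label{dynamic}
Assume \eqref{param}, let $T\geq0$ and $t_0=(T-\tau)_+$. Outside an event of probability at most $2e^{-cN\epsilon^2}+\pi_N(\epsilon)$, the following holds. If $|I(\mu^N_0)-I_0|\leq\delta/2$, then $V_t$ is tame and $\check\mu^N_t\in\mc K$ for all $t\in[t_0,T]$, and
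\[
|F_0(\check\mu^N_T)-F_{T-t_0}(\check\mu^N_{t_0})|\leq2\epsilon.
\]
\end{Thm}

\begin{proof}
We work on the event, known at time $t_0$, that $|I(\mu^N_0)-I_0|\leq\delta/2$ and $V_{t_0}$ is tame. It is contained in $\Omega_0$. Let $\zeta$ be the first time after $t_0$ at which $V_t$ is not tame. A collision changes $\check\mu^N_t$ by
\[
h=N^{-1}\1_{|\cdot|\leq R}\,(\delta_{v'}+\delta_{w'}-\delta_v-\delta_w),
\]
and $\|h\|_k\leq CR^k/N$, $\|h\|_m\leq C\epsilon^{7/4}$. So, for $\epsilon_0$ small, the truncated measure lies in $\mc K$ for a tame configuration and after any collision from it. The process $Z_t=F_{T-t}(\check\mu^N_t)$ is thus defined and bounded for $t_0\leq t\leq T\wedge\zeta$. By Dynkin's formula,
\[
Z_{t\wedge\zeta}=Z_{t_0}+\int_{t_0}^{t\wedge\zeta}D_u\dd u+Y_t
\]
for a martingale $Y$, where, writing $\mu=\mu^N_t$,
\[
D_t=-\partial_uF_u(\check\mu)\big|_{u=T-t}+\frac N2\iiint\big(F_{T-t}(\check\mu+h)-F_{T-t}(\check\mu)\big)B\dd\sigma\dd\mu\dd\mu.
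\]

Let $t<\zeta$. By \eqref{F3} and \eqref{F4},
\[
|D_t|\leq C\big\|\1_{|\cdot|\leq R}\,Q(\mu,\mu)-Q(\check\mu,\check\mu)\big\|_k+CR^{2k}/N.
\]
A pair with $|v|,|w|\leq R/2$ contributes equally to the two terms inside the norm. Any other pair contributes at most $CR^k\jp v\jp w$ to the norm of each, since both terms are supported in the ball of radius $\sqrt2R$. Tameness then bounds the norm by $CR^k\epsilon^{4/3}$. As $R^{2k}\leq\epsilon^{-1/4}$ and $1/N\leq\epsilon^2$,
\[
\int_{t_0}^{T\wedge\zeta}|D_t|\dd t\leq C(\ln\epsilon)^2\big(\epsilon^{4/3-1/8}+\epsilon^{7/4}\big)\leq\epsilon.
\]

For the martingale we use \eqref{F2}. The jumps of $Y$ are at most $CR^k/N\leq C/(N\epsilon)$. When $|v|,|w|\leq R$ we also have $\|h\|_k\leq C\jp v^k\jp w^k/N$. So the bracket of $Y$ grows at a rate at most
\begin{align*}
CNe^{-2\lambda(T-t)}\iiint\|h\|_k^2\,B\dd\sigma\dd\mu\dd\mu
&\leq\frac CNe^{-2\lambda(T-t)}\big(\|\check\mu\|_{2k+1}^2+R^{2k}\epsilon^{4/3}\big)\\
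&\leq\frac CNe^{-2\lambda(T-t)}.
\end{align*}
The total bracket is at most $C/N$, and \eqref{freedman} gives $\PP(|Y_T|\geq\epsilon)\leq2e^{-cN\epsilon^2}$. The event that $\Omega_0$ holds and tameness fails somewhere on $[t_0,T]$ has probability at most $\pi_N(\epsilon)$.
\end{proof}

\section{Contractivity modulo equilibria}\label{contr}

\subsection{The linearised equation}

Let $(\beta_t)$ be a continuous path of admissible measures. We study
\begin{equation}\label{linear}
\partial_th_t=2Q(\beta_t,h_t)=J_{\beta_t}h_t-\omega_{\beta_t}h_t,
\end{equation}
where $J_\beta$ is the kernel $J_\beta\delta_v=\iint(\delta_{v'}+\delta_{w'}-\delta_w)B\dd\sigma\dd\beta(w)$. For any kernel $J$, any function $\omega\geq0$ and $\theta>0$,
\[
\|h+\theta(Jh-\omega h)\|_p\leq\int\big(|1-\theta\omega(v)|\jp v^p+\theta\|J\delta_v\|_p\big)\dd|h|(v).
\]
Letting $\theta\to0$, we find that $\mc C^1$ solutions in $\mc M$ satisfy, in the sense of upper right derivatives,
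\begin{equation}\label{dini}
\frac{\mathrm d}{\mathrm dt}\|h_t\|_p\leq\int\Lambda_p\dd|h_t|,\qquad\Lambda_p(v)=\|J\delta_v\|_p-\omega(v)\jp v^p.
\end{equation}
For \eqref{linear} and even $p\geq k-2$, \eqref{povzner} and \eqref{freq} give
\begin{equation}\label{Lambda}
\Lambda_p(v)\leq-\tfrac12\omega_\beta(v)\jp v^p+C_p\|\beta\|_{p+1}\jp v^{p-1}\leq C'-c\jp v^{p+g},
\end{equation}
where $C'$ depends on $p$ and on a bound for $\|\beta\|_{p+1}$.

These bounds give uniqueness for \eqref{linear}. For existence, replace $h_t$ by $\1_{|v|\leq n}h_t$ on the right side. The operator becomes bounded, and by \eqref{dini} the solutions $h^n$ are bounded in every norm, locally in time and uniformly in $n$. For $n'>n$, the difference $h^{n'}-h^n$ solves the $n$-th equation with a source of $p$-norm at most $C\|h^{n'}\|_{p+2}/n$. So $(h^n)$ converges in $\mc M$ to a solution. We write $U_\beta(t,u)$ for the propagator from time $u$ to time $t$. It preserves $I$. As a limit of series of iterated kernels, it is itself given by a kernel.

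\subsection{Decay}

Let $L=2Q(M,\cdot)$ and $P=P_M$. We use the classical spectral gap theorem; see \cite{BM} for a version covering our kernels. In $L^2(M^{-1}\mathrm dv)$ the operator $L$ is self-adjoint, $P$ is the orthogonal projection onto its kernel, and $(1-P)e^{tL}$ has norm at most $e^{-\lambda t}$ for some $\lambda>0$. This space embeds continuously in $\mc M$, so by uniqueness its semigroup agrees with the one built above. We transfer the gap to measures by the splitting method of \cite{Mouhot,GMM}.

\begin{Lem}\label{gap}
If $p\in\{k-2,k\}$, $h\in\mc M$ and $I(h)=0$, then $\|e^{tL}h\|_p\leq Ce^{-\lambda t}\|h\|_p$.
\end{Lem}

\begin{proof}
By \eqref{Lambda} there is $\rho$ such that $\Lambda_p(v)\leq-c\jp v^p$ for $|v|>\rho$. Let $|v|\leq\rho$. Under $\mathrm d\sigma$, both $v'-v$ and $w'-v$ are uniform on the sphere $\{y:|y|^2=y\cdot(w-v)\}$. The coarea formula (Carleman's representation) shows that the gain part of $J_M\delta_v$ has a density whose value at $v+y$ is at most
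\[
\frac C{|y|}\int_{y^\perp}|x+y|^{g+2-d}M(v+x+y)\dd x\leq\frac{Ce^{-c|y|^2}}{|y|}\int_{y^\perp}|x|^{2-d}e^{-c|x|^2}\dd x.
\]
The last integral is finite, since $y^\perp$ has dimension $d-1$. The remaining part of $J_M\delta_v$ has density $-|y|^gM(v+y)$. So $J_M\delta_v$ has a density bounded in absolute value by $C|y|^{-1}e^{-c|y|^2}$.

For $|v|\leq\rho$, let $\mc A\delta_v$ be the restriction of $J_M\delta_v$ to $\{\theta\leq|y|\leq1/\theta\}$. For $|v|>\rho$, let $\mc A\delta_v=0$. The kernel $\mc A$ is bounded from $\|\cdot\|_0$ to $L^2(M^{-1})$. We have $\inf\omega_M>0$, and for $\theta$ small $\|(J_M-\mc A)\delta_v\|_p\leq\frac12\inf\omega_M$ whenever $|v|\leq\rho$. The construction above applies to $L-\mc A$, whose function $\Lambda_p$ is now at most $-c\jp v^p$ everywhere. Hence $\|e^{t(L-\mc A)}h\|_p\leq e^{-ct}\|h\|_p$. Since $Pe^{tL}h=0$, Duhamel's formula reads
\[
e^{tL}h=(1-P)e^{t(L-\mc A)}h+\int_0^t(1-P)e^{(t-u)L}\mc A\,e^{u(L-\mc A)}h\dd u,
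\]
and both terms decay exponentially.
\end{proof}

\begin{Lem}\label{decay}
There is $\delta\in(0,1/4]$ with the following property. Let $\nu,\nu'\in\mc K(A,\delta)$ and $\beta_t=\frac12(S_t\nu+S_t\nu')$. If $p\in\{k-2,k\}$ and $I(h)=0$, then
\[
\|U_\beta(t,u)h\|_p\leq Ce^{-\lambda(t-u)}\|h\|_p\qquad(t\geq u\geq0).
\]
\end{Lem}

\begin{proof}
Choose $T_0$ such that the factor in Lemma~\ref{gap} is at most $1/4$ at time $T_0$. Suppose that $\|\beta_t-M\|_{k+1}\leq\delta_1\leq1$ on $[u,u+T_0]$. Duhamel's formula and \eqref{Qbound}, followed by \eqref{dini} and \eqref{Lambda} integrated in time, give
\[
\|U_\beta(u+T_0,u)h-e^{T_0L}h\|_p\leq C\delta_1\int_u^{u+T_0}\|U_\beta(t,u)h\|_{p+g}\dd t\leq C_2\delta_1\|h\|_p,
\]
with $C_2\geq1$ depending only on the model. Take $\delta_1=1/(4C_2)$. The propagator over such an interval then halves the norm on $\{I=0\}$.

Choose $\delta$ so that $\|M_\nu-M\|_{k+1}\leq\delta_1/2$ on $\mc K(A,\delta)$. By Lemma~\ref{relax}, our supposition holds for all $u$ beyond a time independent of $\nu,\nu'$. On intervals of bounded length the propagator is uniformly bounded, by \eqref{dini}, \eqref{Lambda} and Lemma~\ref{relax}. Iterating gives the result.
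\end{proof}

\subsection{Proof of Theorem~\ref{flow}}

Take $\delta$ from Lemma~\ref{decay}. Write $\nu_t=S_t\nu$ and $\nu_t'=S_t\nu'$, and let $U_\nu$ be the propagator along $(\nu_t)$. Define\footnote{The map $\nu\mapsto S_t\nu$ is weakly continuous on $\mc K$, by the moment bounds and uniqueness. The construction of $U_\nu$ then shows that $\psi_{u,\nu}(v)$ is jointly measurable.}
\[
\psi_{u,\nu}(v)=\big((U_\nu(u,0)-P_\nu)\delta_v\big)(\varphi).
\]
Differentiating the Boltzmann equation in time shows that $\partial_t\nu_t=U_\nu(t,0)Q(\nu,\nu)$. As $P_\nu Q(\nu,\nu)=0$, this proves \eqref{F4}. By Lemma~\ref{decay} it also gives $\|\partial_t\nu_t\|_k\leq Ce^{-\lambda t}$. Integrate from $t$ to $\infty$ and interpolate with the bound on $\|\nu_t\|_m$. With a smaller $\lambda$ we obtain
\begin{equation}\label{exprelax}
\|\nu_t-M_\nu\|_{k+1}\leq Ce^{-\lambda t},
\end{equation}
and in particular \eqref{F1}.

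Let $\beta_t$ be as in Lemma~\ref{decay} and $\beta_\infty=\frac12(M_\nu+M_{\nu'})$. Suppose that $h_t$ solves \eqref{linear}, and that $h_\infty$ satisfies $I(h_\infty)=I(h_0)$ and $Q(\beta_\infty,h_\infty)=0$. Then
\[
h_t-h_\infty=U_\beta(t,0)(h_0-h_\infty)+2\int_0^tU_\beta(t,u)Q(\beta_u-\beta_\infty,h_\infty)\dd u.
\]
Here $U_\beta$ acts only on measures with $I=0$. By Lemma~\ref{decay}, \eqref{Qbound} and \eqref{exprelax},
\begin{equation}\label{both}
\|h_t-h_\infty\|_k\leq Ce^{-\lambda t}\big(\|h_0\|_k+\|h_\infty\|_{k+1}\big).
\end{equation}
We apply this twice. With $h_t=\nu_t'-\nu_t$ and $h_\infty=M_{\nu'}-M_\nu$ it gives \eqref{F2}, and also $\|\nu_t'-\nu_t\|_k\leq C\|\nu'-\nu\|_k$. With $\nu'=\nu$, $h_0=\delta_v$ and $h_\infty=P_\nu\delta_v$, which \eqref{proj} allows, it gives $|\psi_{u,\nu}(v)|\leq C\jp v^k$.

Finally, $z_t=\nu_t'-\nu_t-U_\nu(t,0)(\nu'-\nu)$ satisfies $z_0=0$ and
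\[
\partial_tz_t=2Q(\nu_t,z_t)+Q(\nu_t'-\nu_t,\nu_t'-\nu_t).
\]
Lemma~\ref{decay} with $p=k-2$ yields
\[
\|z_t\|_{k-2}\leq C\int_0^te^{-\lambda(t-u)}\|\nu_u'-\nu_u\|_k^2\dd u\leq C\|\nu'-\nu\|_k^2.
\]
Taylor's formula gives $\|M_{\nu'}-M_\nu-P_\nu(\nu'-\nu)\|_2\leq C\|\nu'-\nu\|_2^2$, and \eqref{F3} follows.\qed

\section{Initial fluctuations}\label{initial}

The measures $\mu^N_0$ and $\mu_0$ need not be close in total variation, so \eqref{F2} cannot compare them directly. We go from one to the other a particle at a time.

\begin{Thm}\label{init}
Assume \eqref{param} and let $T\geq0$. Outside an event of probability at most $Ce^{-cN\epsilon^2}+\pi_N(\epsilon)$, one has $\check\mu^N_0\in\mc K$ and
\[
|I(\mu^N_0)-I_0|\leq C\epsilon,\qquad|F_T(\check\mu^N_0)-F_T(\mu_0)|\leq C\epsilon.
\]
\end{Thm}

\begin{proof}
First, $\|\mu_0-\check\mu_0\|_k\leq R^{-4m}\|\mu_0\|_{k+4m}=C\epsilon$. So $\check\mu_0\in\mc K$, and $|F_T(\check\mu_0)-F_T(\mu_0)|\leq C\epsilon$ by \eqref{F2}. Put
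\[
h_i=N^{-1}\big(\1_{|v_i(0)|\leq R}\,\delta_{v_i(0)}-\check\mu_0\big),\qquad\alpha_i=\check\mu_0+h_1+\dots+h_i.
\]
The $\alpha_i$ are positive, $\alpha_i\leq\check\mu_0+\check\mu^N_0$, and $\alpha_N=\check\mu^N_0$. The coordinates of $I(\alpha_i-\alpha_0)$ are martingales, and so is
\[
Y_i=\sum_{j\leq i}\1_{\alpha_{j-1}\in\mc K}\,h_j(\psi_{T,\alpha_{j-1}}).
\]
Their increments are at most $CR^k/N\leq C/(N\epsilon)$, with conditional variances at most $C\|\mu_0\|_{2k}/N^2$. By \eqref{freedman}, outside an event of the stated probability, $V_0$ is tame, $|Y_N|\leq\epsilon$ and $\max_i|I(\alpha_i-\alpha_0)|\leq\epsilon$.

In that case $|I(\mu^N_0)-I_0|\leq C\epsilon$, and all the $\alpha_i$ lie in $\mc K$. Summing \eqref{F3} over the $N$ steps gives
\[
|F_T(\alpha_N)-F_T(\alpha_0)|\leq|Y_N|+CR^{2k}/N\leq C\epsilon.\qedhere
\]
\end{proof}

\section{Discussion}

\subsection{Synthetic results}\label{synth}

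\begin{Thm}\label{main}
Consider a model satisfying \eqref{range}, started from independent velocities with law $\mu_0$. There are $C,c>0$ such that the following holds for all $N\geq2$, $t\geq0$, $\epsilon>0$ and all measurable $\varphi$ with $|\varphi(v)|\leq1+|v|^2$.
\begin{enumerate}
\item Under \textup{(G)},
\[
\PP\big(|\mu^N_t(\varphi)-\mu_t(\varphi)|\geq\epsilon\big)\leq Ce^{-cN\min(\epsilon^2,\epsilon)}.
\]
\item Under \textup{(P)} alone, for every $q$,
\[
\PP\big(|\mu^N_t(\varphi)-\mu_t(\varphi)|\geq\epsilon\big)\leq Ce^{-cN\epsilon^2}+C_qN^{-q}.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Assume first \eqref{param}, and discard the exceptional events of Theorems~\ref{dynamic} and~\ref{init}. For $\epsilon_0$ small we have $|I(\mu^N_0)-I_0|\leq C\epsilon\leq\delta/2$, so both conclusions hold. Write
\[
\eta^N_T(\varphi)=F_0(\check\mu^N_T)-F_T(\mu_0)+(\mu^N_T-\check\mu^N_T)(\varphi)+(M_{\check\mu^N_T}-M)(\varphi).
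\]
The last two terms are $O(\epsilon)$, by tameness and conservation of $I(\mu^N_t)$. By Theorem~\ref{dynamic} we may replace $F_0(\check\mu^N_T)$ by $F_{T-t_0}(\check\mu^N_{t_0})$ at a cost $2\epsilon$. If $T\leq\tau$, then $t_0=0$ and Theorem~\ref{init} applies. If $T>\tau$, then \eqref{F1} bounds both $|F_\tau(\check\mu^N_{t_0})|$ and $|F_T(\mu_0)|$ by $Ce^{-\lambda\tau}\leq\epsilon$. In all cases,
\begin{equation}\label{master}
\PP\big(|\eta^N_T(\varphi)|\geq C\epsilon\big)\leq Ce^{-cN\epsilon^2}+2\pi_N(\epsilon).
\end{equation}

Deviations smaller than a constant times $N^{-1/2}$ are covered by enlarging $C$. Under (G), \eqref{master} and Proposition~\ref{tame} prove item~1 for $\epsilon$ below a fixed constant. Monotonicity extends it to $\epsilon\leq5$, with a smaller $c$. For $\epsilon\geq5$, use $|\eta^N_T(\varphi)|\leq3+e_N$ and \eqref{energy}.

Under (P), the same two results prove item~2 for $\epsilon\leq N^{-1/4}$ and $N$ large. Larger $\epsilon$ follow by monotonicity, since $e^{-c\sqrt N}\leq C_qN^{-q}$. Bounded $N$ are absorbed in $C_q$.
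\end{proof}

\begin{Cor}\label{sobolev}
Let $r\in(0,1)$ and $s=d/2+r$. Under \textup{(G)}, for all $N$ and $t$,
\begin{equation}\label{gauss}
\EE\exp\big(c\,r(1-r)N\|\mu^N_t-\mu_t\|^2_{\Hms}\big)\leq2.
\end{equation}
In particular $\PP(\|\mu^N_t-\mu_t\|_{\Hms}\geq xN^{-1/2})\leq2e^{-cr(1-r)x^2}$ for all $x\geq0$.

Under \textup{(P)} alone, $\sup_t\EE\|\mu^N_t-\mu_t\|^2_{\Hms}\leq C/(r(1-r)N)$ and
\[
\limsup_{N\to\infty}\ \sup_{t\geq0}\ \PP\big(\|\mu^N_t-\mu_t\|_{\Hms}\geq xN^{-1/2}\big)\leq Ce^{-cr(1-r)x^2}.
\]
\end{Cor}

\begin{proof}
After division by $2\min(1,|\xi|)$, the functions $\cos(\xi\cdot v)-1$ and $\sin(\xi\cdot v)$ are bounded by $\jp v$. Also $\int\min(1,|\xi|^2)|\xi|^{-2s}\dd\xi=C_d/(r(1-r))$. So there is a probability measure $\Pi$ on functions bounded by $\jp v$ such that, for $\eta$ of mass zero,
\begin{equation}\label{mix}
r(1-r)\|\eta\|_{\Hms}^2=C_d'\int\eta(\varphi)^2\dd\Pi(\varphi).
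\end{equation}

Assume (G) and $|\varphi|\leq\jp\cdot$. Then $\PP(|\eta^N_t(\varphi)|\geq\epsilon)\leq Ce^{-cN\epsilon^2}$ for every $\epsilon$. For $\epsilon\leq5$ this is Theorem~\ref{main}; for $\epsilon\geq5$ it follows from $|\eta^N_t(\varphi)|\leq\sqrt2+\sqrt{1+e_N}$ and \eqref{energy}. Thus $\EE\exp(cN\eta^N_t(\varphi)^2)\leq2$ for a smaller $c$. Jensen's inequality in \eqref{mix} gives \eqref{gauss}.

Assume only (P), and let $|\varphi|\leq\jp\cdot^2$. On $\Omega_0$ we have $|\eta^N_t(\varphi)|\leq5$, and we integrate item~2 of Theorem~\ref{main}. On $\Omega_0^c$ we use $|\eta^N_t(\varphi)|\leq3+e_N$ and the Cauchy--Schwarz inequality. Taking $q$ large, we get for $p\geq2$
\begin{equation}\label{Lp}
\big(\EE|N^{1/2}\eta^N_t(\varphi)|^p\big)^{1/p}\leq C\sqrt p+C_p/N.
\end{equation}
By \eqref{mix} and Minkowski's inequality, $(r(1-r)N)^{1/2}\|\eta^N_t\|_{\Hms}$ obeys a bound of the same form. Take $p=2$ for the first claim. For the second, use Markov's inequality, let $N\to\infty$ and optimise in $p$.
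\end{proof}

Theorem~\ref{main} requires no regularity of $\varphi$ and reaches probabilities of order $e^{-cN}$. It therefore controls the Wasserstein distance as well.

\begin{Cor}\label{wass}
Let $\rho_N=N^{-1/d}$ if $d\geq3$, and $\rho_N=N^{-1/2}\ln N$ if $d=2$. Under \textup{(P)}, $\sup_t\EE W_1(\mu^N_t,\mu_t)\leq C\rho_N$. Under \textup{(G)}, for all $N$, $t$ and $x\geq0$,
\[
\PP\big(W_1(\mu^N_t,\mu_t)\geq C\rho_N+xN^{-1/2}\big)\leq Ce^{-cx^2}.
\]
\end{Cor}

\begin{proof}
For $0\leq i\leq j$, cut the shell $\{2^i\leq\jp v<2^{i+1}\}$ by the dyadic cubes of side $2^{2i-j}$, and give each nonempty cell $\Gamma$ the weight $w_\Gamma=4^i$. Let $\mc P_j$ be the family of all these cells. It has at most $C\sum_{i\leq j}2^{(j-i)d}\leq C2^{jd}$ elements.

Let $f$ be $1$-Lipschitz with $f(0)=0$. On each cell of $\mc P_j$, let $f_j$ be constant and equal to one of the values of $f$ there. Put $f_j=0$ elsewhere, and $f_{-1}=0$. Then $|f-f_j|\leq C2^{-j}\jp\cdot^2$. Moreover $f_j-f_{j-1}$ is constant on the cells of $\mc P_j$ and vanishes outside them. If $j_N$ is the largest integer with $2^{j_Nd}\leq N$, we deduce
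\[
W_1(\mu^N_t,\mu_t)\leq CN^{-1/d}(3+e_N)+C\sum_{j\leq j_N}2^{-j}X_j,\qquad X_j=\sum_{\Gamma\in\mc P_j}w_\Gamma|\eta^N_t(\Gamma)|.
\]
Now $X_j$ is the maximum of $\eta^N_t(\varphi)$ over the $2^{|\mc P_j|}$ functions $\varphi=\sum\pm w_\Gamma\1_\Gamma$, all bounded by $\jp\cdot^2$. Averaging the square of \eqref{Lp}, with $p=2$, over the signs gives $\EE\sum w_\Gamma^2\eta^N_t(\Gamma)^2\leq C/N$. Hence $\EE X_j\leq C2^{jd/2}N^{-1/2}$, and summation proves the first claim.

Assume (G) and $x^2\leq N$. For $j\leq j_N$, Theorem~\ref{main} and a union bound give $X_j\leq C(2^{jd/2}+x)N^{-1/2}$ except with probability $Ce^{-x^2-j}$. Also $\PP(\Omega_0^c)\leq e^{-cx^2}$. So $W_1\leq C\rho_N+CxN^{-1/2}$ except with probability $Ce^{-cx^2}$. For $x^2>N$ the same conclusion follows from $W_1\leq1+\sqrt{e_N}$ and \eqref{energy}. It remains to rescale $x$.
\end{proof}

\subsection{Optimality}

The scale $N^{-1/2}$ and the Gaussian shape in Corollary~\ref{sobolev} are forced by the central limit theorem at $t=0$. For $d\geq3$ the rate in Corollary~\ref{wass} is optimal for \emph{every} $\mu_0$ other than a Dirac mass. Indeed $\mu_t\to M$, and since $M$ has a bounded density, any probability measure with $N$ atoms is at $W_1$ distance at least $cN^{-1/d}$ from it.

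The results of~\cite{Peyre} need only stretched exponential moments, so one may ask whether (G) is too strong for \eqref{gauss}. It is not.

\begin{Pro}
Assume \textup{(P)}. If $\sup_{N,t}\EE\exp(cN\|\eta^N_t\|_{\Hms}^2)<\infty$ for some $c>0$ and some $r\in(0,1)$, then \textup{(G)} holds.
\end{Pro}

\begin{proof}
The quantity $H=\iint|v-w|^2\dd\mu^N_t\dd\mu^N_t$ is conserved, and $H\geq|v_1(0)-v_2(0)|^2/N$. Condition on $V_0$, with $H>0$. After centring and dilating by $H^{-1/2}$, the empirical measure is admissible. So \eqref{moment} gives
\[
\limsup_{t\to\infty}\EE\Big[\iint|v-w|^4\dd\mu^N_t\dd\mu^N_t\,\Big|\,V_0\Big]\leq CH^2.
\]
Apply the Paley--Zygmund inequality to $|v-w|^2$, and note that $|v-w|^2\geq H/2$ forces $\max(|v|^2,|w|^2)\geq H/8$. We obtain $c_0>0$, independent of $N$, with
\[
\liminf_{t\to\infty}\EE\big[\mu^N_t(|v|^2\geq H/8)\,\big|\,V_0\big]\geq2c_0.
\]
Let $\rho=c_0^{-1/2}$, and let $\chi$ be smooth with $\1_{|v|\leq\rho}\leq\chi\leq\1_{|v|\leq2\rho}$. Then $\mu_t(\chi)\geq1-c_0$. On $\{H>32\rho^2\}$ it follows that $\liminf_t\EE[\,|\eta^N_t(\chi)|\mid V_0]\geq c_0$. As $|\eta^N_t(\chi)|\leq C_r\|\eta^N_t\|_{\Hms}$, Jensen's inequality and Fatou's lemma give $\PP(H>32\rho^2)\leq Ce^{-c'N}$. Hence $\PP(|v_1(0)-v_2(0)|^2>32\rho^2N)\leq Ce^{-c'N}$ for all $N$, which implies (G).
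\end{proof}

\subsection{Comparison with earlier work}\label{older}

In \cite[\S\,6.1]{Peyre}, for $g=0$ and $b=1$, the Gaussian bound has a variance of order $e^{2|\kappa|t}$ with $\kappa\neq0$, and it is effective for $x\lesssim N^{(1-r)/2}$. Corollary~\ref{sobolev} makes the variance independent of time and covers hard spheres. Its asymptotic form needs fewer moments than~\cite{Peyre}, and under (G) it holds for all $x$ and $N$.

Mischler and Mouhot~\cite{MM} proved propagation of chaos uniformly in time, with a small power of $N$ for Maxwellian molecules and a power of $\ln N$ for hard spheres. For Maxwellian molecules in dimension $3$, Cortez and Fontbona~\cite{CF} bounded $\EE W_2^2$ by almost $N^{-1/3}$, uniformly in time. For hard spheres, Norris~\cite{Norris} obtained the rate $N^{-1/d}$ in a weighted Wasserstein distance $W$, in probability and on bounded time intervals.

The closest result is Heydecker's~\cite{Hey}. For hard spheres and any small $\theta>0$, it bounds $W(\mu^N_t,\mu_t)$ in $L^2$, uniformly in time, by
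\[
C\big(N^{\theta-1/d}+W(\mu^N_0,\mu_0)^\zeta\big),
\]
where $\zeta>0$ is a H\"older exponent of the flow. For $W_1$ and independent initial velocities, Corollary~\ref{wass} removes both losses, $\theta$ and $\zeta$, and adds a Gaussian tail. On the other hand, \cite{Hey} allows general initial configurations, needs only finitely many moments, and uses a stronger distance.

Asymptotic large deviations for Kac's process are studied in~\cite{HeyLD}. The recent papers \cite{LXZ1,FM,LXZ2} treat kernels without cutoff, which lie outside our class. For interacting diffusions, see \cite{BGV} for concentration in $W_1$, and \cite{DT,BD} for time-uniform estimates drawn from the decay of the linearised equation. We know of no earlier time-uniform Gaussian bound for $\mu^N_t-\mu_t$ in Kac's model.

Several of our tools are borrowed. Running the limit flow from the empirical measure is the method of~\cite{MM}, which goes back to Gr\"unbaum~\cite{Grunbaum}; its martingale form is the interpolation decomposition of~\cite{Hey}. Theorem~\ref{flow} is a Lipschitz counterpart, across different values of the invariants, of the H\"older stability estimates of~\cite{MM}. Theorem~\ref{joint} is an $N$-particle analogue of Bobylev's propagation of Gaussian moments~\cite{Bobylev}; for exponential moments of one marginal in the Landau case, see~\cite{Guo}. The replacement scheme of \S\,\ref{initial} is of Lindeberg type, as in~\cite{JT}, and the multiscale bound on $W_1$ is standard for independent samples~\cite{FG}. What lets us reach the whole range of deviations is the joint bound of Theorem~\ref{joint}, together with the removal of fast particles at a threshold depending on $\epsilon$.

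\subsection{Bounds along whole trajectories}

A bound at every fixed time also keeps the path close to its limit for an exponentially long time.

\begin{Cor}
Assume \textup{(G)}. For all $N$, $T\geq0$ and $0<\epsilon\leq1$,
\[
\PP\Big(\sup_{t\leq T}\|\mu^N_t-\mu_t\|_{\Hms}>\epsilon\Big)\leq C_rN(1+T)e^{-c_rN\epsilon^2}.
\]
\end{Cor}

\begin{proof}
By \eqref{Qbound} and \eqref{mix}, $t\mapsto\mu_t$ is Lipschitz for the $\Hms$ distance, say with constant $C_r'$. We may suppose $\epsilon\geq2C_r'/N$, since otherwise the bound is trivial. Suppose $\|\eta^N_t\|_{\Hms}>\epsilon$ for some $t\leq T$. Let $t'$ be the first time after $t$ that is a jump time or a multiple of $1/N$. Then $t'\leq T+1$ and $\|\eta^N_{t'-}\|_{\Hms}\geq\epsilon/2$. On $\Omega_0$ the jump rate is at most $N$, so the expected number of such times $t'$ is at most
\[
2N(1+T)\sup_u\PP(\|\eta^N_u\|_{\Hms}\geq\epsilon/2).
\]
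We conclude by \eqref{gauss} and \eqref{energy}.
\end{proof}

\subsection{What remains open}

Unlike those of~\cite{Peyre}, our constants are not numerically explicit, so for Maxwellian models over short times his bound remains the one to use in computations. The case $d=2$, $g>0$ is excluded only because the theorem of~\cite{LM2} quoted in Lemma~\ref{relax} requires $d\geq3$. Kernels without cutoff would need another argument, since $Q$ is then no longer bounded between weighted total variation norms.

\end{document}
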